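\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Nonviolation of all bipartite correlation Bell inequalities\\ under high-spin measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal CHSH expectation under local spin measurements in a two-qudit state is determined by the two largest singular values of its spin correlation matrix. This leaves open what happens with more than two settings per site. We show that the same two singular values determine, to within a factor $1.051$, the maximal ratio of the quantum value to the local bound over \emph{all} correlation Bell inequalities, with any numbers of settings. We then prove that, if at least one of the two spins is $3/2$ or higher, no state violates any correlation Bell inequality under spin measurements: the quantum maximum equals the local bound exactly. The proof rests on a new local hidden variable model for strongly anisotropic correlations. If the larger spin is $1$, no state violates the CHSH inequality, as conjectured by Hanotel and Loubenets. For this spin we do not exclude a violation with four or more settings at both sites, but we bound it by $5.1\%$.
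\end{abstract}

\section{Introduction}

Bell's theorem \cite{Bell} is most often tested through inequalities that involve only the expectations of products of outcomes, see the review \cite{Brunner}. Let Alice and Bob hold spins $s_A,s_B\geq\frac12$ in a state $\rho$ and measure the spin projections $S_{a_j}$, $S_{b_k}$ on unit vectors $a_1,\dots,a_m$ and $b_1,\dots,b_n$ in $\mathbb{R}^3$. Every real $m\times n$ matrix $M$ defines a Bell operator and a number,
\begin{equation}
\mathcal{B}_M=\sum_{j,k}M_{jk}\,S_{a_j}\otimes S_{b_k},\qquad
\beta(M)=\max_{x_j,y_k=\pm1}\ \sum_{j,k}M_{jk}x_jy_k .
\label{BM}
\end{equation}
The outcomes lie in $[-s_A,s_A]$ and $[-s_B,s_B]$. Hence a local hidden variable (LHV) description of the measurements implies the \emph{correlation Bell inequality}
\begin{equation}
\left|\mathrm{tr}[\rho\,\mathcal{B}_M]\right|\leq s_As_B\,\beta(M).
\label{bell}
\end{equation}
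The simplest nontrivial case, with $m=n=2$, is the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH}.

Loubenets and Hanotel \cite{LH} extended the two-qubit formula of \cite{HHH} to spin measurements on two qudits. In our normalization, their result says that the largest ratio of the two sides of the CHSH inequality in a state $\rho$ is\footnote{In \cite{LH} the spins are equal. The derivation uses only the bilinear form $(a,Zb)$, so it applies to unequal spins as well.}
\begin{equation}
\gamma(\rho)=\sqrt{z_1^2+z_2^2},
\label{gamma}
\end{equation}
where $z_1\geq z_2\geq z_3$ are the singular values of the normalized spin correlation matrix
\begin{equation}
Z_{ij}(\rho)=\frac{1}{s_As_B}\,\mathrm{tr}[\rho\,(S_i\otimes S_j)],\qquad i,j=1,2,3.
\label{Z}
\end{equation}
They found $\gamma\leq1$ for several families of entangled states of two spins $s\geq1$, and later conjectured \cite{HL} that this holds for every state of two spins $1$.

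Nonviolation of the CHSH inequality does not settle the other inequalities (\ref{bell}). When $z_1=z_2=z_3$, the largest ratio over all of them is $K_G(3)z_1$, where $K_G(3)$ is the Grothendieck constant of order three \cite{AGT}. This constant exceeds the CHSH value $\sqrt2$ \cite{Vertesi}, and by \cite{Designolle}\footnote{These bounds are computer-assisted and have since been sharpened, see \cite{Capibara}. Our theorems use only $K_G(3)\leq1.455$.}
\begin{equation}
1.436\leq K_G(3)\leq1.455 .
\label{KG}
\end{equation}

For an arbitrary state, two kinds of tools are available. Those of the first kind restrict the number of settings. A spin $s$ can be viewed as $2s$ qubits in the symmetric subspace, so the symmetric extension argument of \cite{TDS} yields (\ref{bell}) whenever $m\leq2s_A$ or $n\leq2s_B$. A Hilbert--Schmidt variant of Grothendieck's inequality, recently proposed in \cite{Wu}, is proved there when one party has at most three settings.

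Tools of the second kind allow any number of settings. These are the convex combinations of isotropic and product correlations, and the local hidden state models of \cite{Jevtic}. As we explain in Section \ref{weak}, both fail to give (\ref{bell}) for some weakly entangled states, \emph{however large the spins are}. To our knowledge, the validity of (\ref{bell}) for all states and all numbers of settings has not been established for any value of the spin.

In this paper, we bound the largest ratio $\Gamma(\rho)$ of the two sides of (\ref{bell}), taken over all correlation Bell inequalities, in terms of $z_1$ and $z_2$ alone (Theorem \ref{T1}). We deduce that \emph{if one of the spins is at least $3/2$, then every state satisfies every inequality} (\ref{bell}) (Theorem \ref{T2}). The main new ingredient is the LHV model of Section \ref{model}. For spin $1$ our answer is partial: we confirm the conjecture of \cite{HL} and show that $\Gamma(\rho)\leq1.051$ (Corollary \ref{C1}).

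\section{Correlation Bell inequalities under spin measurements}

Let $S_1,S_2,S_3$ be the components of spin $s$ on $\mathbb{C}^{2s+1}$, and put $S_a=\sum_ia^{(i)}S_i$. By (\ref{Z}),
\begin{equation}
\mathrm{tr}[\rho\,(S_a\otimes S_b)]=s_As_B\,(a,Z(\rho)b).
\end{equation}
For a real $3\times3$ matrix $Z$, define
\begin{equation}
\Gamma(Z)=\sup\ \frac{1}{\beta(M)}\Big|\sum_{j,k}M_{jk}\,(a_j,Zb_k)\Big|,
\label{Gamma}
\end{equation}
where the supremum is over all $m,n$, all nonzero real $m\times n$ matrices $M$ and all unit vectors $a_j,b_k$. We call $\Gamma(\rho):=\Gamma(Z(\rho))$ \emph{the spin Bell parameter} of the state.

A state satisfies all inequalities (\ref{bell}) iff $\Gamma(\rho)\leq1$. By the separation theorem, this holds iff, for every finite choice of settings, the matrix with entries $(a_j,Zb_k)$ is a convex combination of sign matrices $(x_jy_k)$. In other words, the product expectations admit an LHV model.

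We use three elementary properties of (\ref{Gamma}).
\begin{enumerate}
\item[(a)] $\Gamma$ is convex and positively homogeneous, being a supremum of absolute values of linear functions.
\item[(b)] By convexity in each vector, the supremum is unchanged if vectors of length at most $1$ are allowed. Hence $\Gamma(AZB)\leq\Gamma(Z)$ for all matrices $A,B$ of operator norm at most $1$.
\item[(c)] $\Gamma(\mathbb{I})=K_G(3)$, by the definition of this constant.
\end{enumerate}
The next theorem extends (\ref{gamma}) to all correlation Bell inequalities. Its proof, based on Section \ref{model}, is in Appendix A.

\begin{theorem}\label{T1}
Let $\rho$ be any state of two spins $s_A,s_B\geq\frac12$, and let $z_1\geq z_2$ be the two largest singular values of $Z(\rho)$. Then
\begin{equation}
\sqrt{z_1^2+z_2^2}\ \leq\ \Gamma(\rho)\ \leq\
\min\left\{z_1+\frac{z_2^2}{z_1+z_2},\ \ 1.051\sqrt{z_1^2+z_2^2}\right\},
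\label{main}
\end{equation}
where the fraction is read as $0$ if $z_1=0$. In particular, $\rho$ satisfies all inequalities (\ref{bell}) whenever
\begin{equation}
z_1^2+z_1z_2+z_2^2\leq z_1+z_2 .
\label{crit}
\end{equation}
\end{theorem}

Thus no correlation Bell inequality outperforms the CHSH one by more than $5.1\%$ under spin measurements, in any state. By (c) and (\ref{KG}), the constant $1.051$ cannot be replaced by a number below $K_G(3)/\sqrt2>1.015$.

\section{A local model for strongly anisotropic correlations}\label{model}

In this section we show that transverse correlations of size $\tau$ can be added to a perfect correlation along one axis at a cost of order $\tau^2$.

\begin{proposition}\label{P1}
Let $0<\tau\leq0.35$ and $\varepsilon=\frac35\tau^2$. Then $\Gamma\big((1-\varepsilon)\,\mathrm{diag}(1,\tau,\tau)\big)\leq1$.
\end{proposition}

By (\ref{gamma}), the coefficient $\frac35$ cannot be lowered below $\frac12$.

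We start from the idea of Krivine \cite{Krivine}, used for Werner states in \cite{AGT}. To simulate a correlation function $K(a,b)$, one writes $\sin(\frac{\pi}{2}K(a,b))$ as a scalar product of unit vectors and takes the signs of their Gaussian projections. In our case $K$ comes arbitrarily close to $1$, so no fixed loss in the lengths of the vectors is affordable. The new step is a factorization that avoids such a loss.

Let $w$ be a nonnegative function on the unit sphere. We say that a function $k(a,b)$ \emph{has weight} $w$ if
\begin{equation}
k(a,b)=\langle u(a),v(b)\rangle,\qquad \|u(a)\|^2\leq w(a),\quad \|v(b)\|^2\leq w(b),
\end{equation}
for some maps $u,v$ into a real Hilbert space. A product $\phi(a)\phi(b)$ has weight $\phi^2$. A product $\phi(a)\psi(b)$ has the constant weight $\sup|\phi|\sup|\psi|$. If $k_i$ has weight $w_i$, then tensor products show that $k_1k_2$ has weight $w_1w_2$. Direct sums show that $\sum c_ik_i$ has weight $\sum|c_i|w_i$, provided that the latter series converges.

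Put $h=\pi/2$. To a unit vector $a$ we assign the quantities
\begin{equation}
X=\sqrt{1-\varepsilon}\,a^{(1)},\quad \xi=X^2,\quad r=1-\xi\in[\varepsilon,1],\quad F=\sin hX,\quad C=\cos hX,
\label{not}
\end{equation}
and the vector $\alpha=\sqrt{1-\varepsilon}\,(a^{(2)},a^{(3)})$, for which $\|\alpha\|^2=r-\varepsilon$. Primes denote the same quantities for $b$. The following two lemmas are proved in Appendices B and C.

\begin{lemma}\label{L1}
For all $\mu\geq0$ and $\lambda>0$, the functions $\sin(hXX')$ and $\cos(hXX')$ have, respectively, the weights
\begin{align}
w_0&=\sqrt{1+\mu^2}\,(1-rC^2)-2\mu XFC+\tfrac18\,\xi r^4,\label{w0}\\
w_1&=\frac{C^2}{2\lambda}+\frac{\lambda}{2}\,(2-C)^2+0.31\,\xi^2r^2.\label{w1}
\end{align}
\end{lemma}

\begin{lemma}\label{L2}
Let $0<\tau\leq0.35$, $\varepsilon=\frac35\tau^2$, $\mu=\pi\varepsilon(1-\frac{\varepsilon}{4})$ and $\lambda=\frac35h\tau$. For every $r\in[\varepsilon,1]$, with $x=h\tau(r-\varepsilon)$,
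\begin{equation}
w_0+xw_1\leq1-\tfrac12x^2 .
\label{budget}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P1}]
The correlation function to be simulated is $K(a,b)=XX'+\tau(\alpha,\alpha')$, and
\begin{equation}
\sin hK=\sin(hXX')\cos\big(h\tau(\alpha,\alpha')\big)+\cos(hXX')\sin\big(h\tau(\alpha,\alpha')\big).
\end{equation}
The function $h\tau(\alpha,\alpha')$ has weight $x$. By their power series, its cosine and sine have weights $\cosh x$ and $\sinh x$. By Lemmas \ref{L1} and \ref{L2}, $\sin hK$ therefore has weight
\begin{equation}
w_0\cosh x+w_1\sinh x\leq(w_0+xw_1)\cosh x\leq\big(1-\tfrac12x^2\big)e^{x^2/2}\leq1 .
\end{equation}
Adding one new coordinate for Alice and another for Bob, we obtain unit vectors with $\langle u(a),v(b)\rangle=\sin hK(a,b)$.

Given finitely many settings, take as the hidden variable a standard Gaussian vector $\mathbf{g}$ in the span of the corresponding vectors $u(a_j),v(b_k)$. Since $|K|\leq1$,
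\begin{equation}
\mathbb{E}\big[\mathrm{sgn}\langle\mathbf{g},u(a_j)\rangle\ \mathrm{sgn}\langle\mathbf{g},v(b_k)\rangle\big]
=\frac{2}{\pi}\arcsin\langle u(a_j),v(b_k)\rangle=K(a_j,b_k).
\end{equation}
Hence $|\sum M_{jk}K(a_j,b_k)|\leq\beta(M)$ for every $M$.
\end{proof}

\section{High-spin measurements in an arbitrary state}

To apply Theorem \ref{T1} to all states at once, we need constraints on the singular values of $Z(\rho)$. We obtain them by transferring to spins two known facts about qubits: the tetrahedron condition of \cite{HH}, and monogamy of correlations \cite{TV} in the anticommutation form of \cite{Kurz}.

\begin{lemma}\label{L3}
Let $s=\max\{s_A,s_B\}$. For every state $\rho$,
\begin{align}
z_1+z_2-z_3&\leq1,\label{tetra}\\
z_1^2+z_2^2&\leq1\qquad\text{if } s\geq1,\label{two}\\
z_1^2+z_2^2+z_3^2&\leq1\qquad\text{if } s\geq\tfrac32.\label{three}
\end{align}
\end{lemma}

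\begin{proof}
We may assume that $s=s_B$. Identify Bob's space with the symmetric subspace of $2s_B$ qubits, so that $S_b=\frac12\sum_l\sigma_b^{(l)}$, where $\sigma_b^{(l)}$ is the Pauli observable of the $l$-th qubit in the direction $b$. Do the same for Alice, and let $\sigma_a$ act on her first qubit. The state is invariant under permutations of the qubits at each site. Hence, for every $l$,
\begin{equation}
\mathrm{tr}[\rho\,(\sigma_a\otimes\sigma_b^{(l)})]=(a,Zb).
\end{equation}
Choose orthonormal bases $\{a_i\}$, $\{b_i\}$ of $\mathbb{R}^3$ with $(a_i,Zb_i)=z_i$.

The operators $E_i=\sigma_{a_i}\otimes\sigma_{b_i}^{(1)}$ commute, square to $\mathbb{I}$ and satisfy $E_1E_2=\pm E_3$. The expectation of $(\mathbb{I}-E_1)(\mathbb{I}-E_2)\geq0$ gives $1-z_1-z_2\pm z_3\geq0$, which implies (\ref{tetra}).

The operators $O_i=\sigma_{a_i}\otimes\sigma_{b_i}^{(i)}$, $1\leq i\leq\min\{3,2s\}$, anticommute and square to $\mathbb{I}$. With all sums over this range, $\sum z_iO_i$ has norm $(\sum z_i^2)^{1/2}$ and expectation $\sum z_i^2$. Therefore $\sum z_i^2\leq1$, which gives (\ref{two}) and (\ref{three}).
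\end{proof}

\begin{theorem}\label{T2}
Let $\max\{s_A,s_B\}\geq\frac32$. Then $\Gamma(\rho)\leq1$ for every state $\rho$, pure or mixed. Moreover, for all $m,n$ and every real $m\times n$ matrix $M$,
\begin{equation}
\max_{\rho,\,a_j,\,b_k}\ \big|\mathrm{tr}[\rho\,\mathcal{B}_M]\big|=s_As_B\,\beta(M).
\label{exact}
\end{equation}
\end{theorem}

\begin{proof}
We check (\ref{crit}). If $z_1+z_2\leq1$, its left-hand side is at most $(z_1+z_2)^2\leq z_1+z_2$. If $z_1+z_2>1$, then (\ref{tetra}) and (\ref{three}) give
\begin{equation}
z_1^2+z_2^2+(z_1+z_2-1)^2\leq1,
\end{equation}
which is (\ref{crit}) after expansion. Thus $\Gamma(\rho)\leq1$ by Theorem \ref{T1}.

To attain (\ref{exact}), take both spins fully polarized along a direction $e$. Set $a_j=x_je$ and $b_k=y_ke$, with signs that are optimal in (\ref{BM}).
\end{proof}

\begin{corollary}\label{C1}
Let $\max\{s_A,s_B\}=1$. Under spin measurements, every state satisfies the CHSH inequality and, more generally, every inequality (\ref{bell}) with $\min\{m,n\}\leq3$. For arbitrary numbers of settings, $\Gamma(\rho)\leq1.051$.
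\end{corollary}

\begin{proof}
The first and last statements follow from (\ref{two}), combined with (\ref{gamma}) and (\ref{main}) respectively.

The convex hull of the sign matrices $(x_jy_k)$ is affinely equivalent to the cut polytope of the complete bipartite graph $K_{m,n}$. For a graph with no $K_5$ minor, the cut polytope is described by the trivial bounds and the inequalities of its chordless cycles \cite{BM}. If $\min\{m,n\}\leq3$, the graph $K_{m,n}$ has no $K_5$ minor. Its chordless cycles have length four, and their inequalities are the CHSH ones, see also \cite{AII}. This gives the second statement.
\end{proof}

The first statement of Corollary \ref{C1} contains the conjecture of \cite{HL}. It needs only Lemma \ref{L3}, and it can also be deduced from \cite{TDS}. The model of Section \ref{model} is what removes the restriction on the number of settings.

\begin{remark}
Theorem \ref{T2} concerns the expectations of products of the measured spin projections. It does not give an LHV model for the joint probabilities. Inequalities that involve other functions of the outcomes are violated by the singlet state for every spin \cite{Mermin}. Theorem \ref{T2} shows that, for spins $3/2$ and higher, a bipartite Bell test with spin measurements \emph{must} use more than the product expectations.
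\end{remark}

\section{Examples}

Here $s_A=s_B=s$, and $|k\rangle$, $k=1,\dots,2s+1$, is the eigenvector of $S_3$ with eigenvalue $s+1-k$. The correlation matrices of the pure states below follow from the formulas in Section 6.1 of \cite{LH}.

\subsection{For weakly entangled pure states}\label{weak}

For the state $\cos\varphi\,|11\rangle+\sin\varphi\,|22\rangle$ with small $\varphi>0$,
\begin{equation}
z_1=1-\frac{2s-1}{s^2}\sin^2\varphi,\qquad z_2=z_3=\frac{\sin\varphi\cos\varphi}{s}.
\end{equation}
Thus $1-z_1$ is of order $z_2^2$. Properties (a)--(c) alone give $\Gamma\leq z_1+(K_G(3)-1)z_2$. The model of \cite{Jevtic} bounds $\Gamma$ by twice the mean of $\|Zb\|$ over the unit sphere, which here is $z_1+z_2^2\ln(1/z_2)+O(z_2^2)$. For every fixed $s$, both bounds exceed $1$ when $\varphi$ is small enough. The quadratic dependence on $z_2$ in (\ref{main}) is therefore essential for Theorem \ref{T2}.

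\subsection{For states with maximally mixed reduced states}

For such states, the Cauchy--Schwarz inequality gives $z_1\leq\frac{s+1}{3s}$. By (b) and (c), $\Gamma\leq K_G(3)\frac{s+1}{3s}$, which is at most $0.97$ for $s=1$. So all maximally entangled two-qutrit states and all two-qutrit Werner states satisfy every inequality (\ref{bell}).

For $s=\frac12$, multiplying the outputs of both parties by a shared random sign makes the marginals uniform. An LHV model for the product expectations then reproduces the joint probabilities. Consequently, a Bell-diagonal two-qubit state obeying (\ref{crit}) satisfies every Bell inequality under projective measurements.

\subsection{For a borderline two-qutrit state}

For $s=1$, the state $\frac12(|11\rangle+\sqrt2\,|22\rangle+|33\rangle)$ has $z_1=z_2=1/\sqrt2$ and $z_3=1/2$. It attains the CHSH bound and satisfies neither (\ref{three}) nor (\ref{crit}). Hence the proof of Theorem \ref{T2} does not extend to spin $1$. For this state we know only that $1\leq\Gamma\leq K_G(3)/\sqrt2<1.029$.

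\section{Conclusion}

We have shown (Theorem \ref{T1}) that the two singular values which determine the maximal CHSH expectation under spin measurements also determine, to within $5.1\%$, the maximum over all correlation Bell inequalities. They also give the explicit sufficient condition (\ref{crit}) for all these inequalities to hold.

Every state meets this condition once one of the spins is at least $3/2$ (Theorem \ref{T2}). For such spins, the nonviolation found in \cite{LH} for one inequality and particular states holds for all correlation Bell inequalities and all states.

For two spins $1/2$, violations are well known. The only undecided cases are therefore those in which the larger spin is $1$. There, a violation would require at least four settings at each site and could not exceed $5.1\%$ (Corollary \ref{C1}). Whether one exists remains open.

\section*{Appendix A}

\begin{proof}[Proof of Theorem \ref{T1}]
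The lower bound is (\ref{gamma}). For the upper bound, we may assume that $z_1>0$. Put $\tau=z_2/z_1\in[0,1]$ and $g(\tau)=\Gamma(\mathrm{diag}(1,\tau,\tau))$. By the singular value decomposition and properties (a) and (b), $\Gamma(\rho)\leq z_1g(\tau)$. It suffices to prove
\begin{equation}
g(\tau)\leq\frac{1+\tau+\tau^2}{1+\tau},\qquad g(\tau)\leq1.051\sqrt{1+\tau^2}.
\label{goal}
\end{equation}

Let $\tau\leq0.35$. Proposition \ref{P1}, together with $g(0)=1$, gives $g(\tau)\leq(1-\frac35\tau^2)^{-1}$. Since $1+\tau+\tau^2<\frac53$,
\[
1-\tfrac35\tau^2\geq1-\frac{\tau^2}{1+\tau+\tau^2}=\frac{1+\tau}{1+\tau+\tau^2}.
\]
Also,
\[
(1-\tfrac35\tau^2)^2(1+\tau^2)\geq1-0.2\,\tau^2-1.2\,\tau^4>0.95>1.051^{-2}.
\]
These two estimates give (\ref{goal}).

Let $0.35\leq\tau\leq1$, and put $L(\tau)=0.8775+0.5775\,\tau$. By Proposition \ref{P1} and (\ref{KG}),
\[
g(0.35)\leq\frac{1}{0.9265}<1.0794<L(0.35),\qquad g(1)=K_G(3)\leq1.455=L(1).
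\]
Since $g$ is convex, $g\leq L$ on this interval. Finally,
\[
\frac{1+\tau+\tau^2}{1+\tau}-L(\tau)=\frac{\big(1-0.65(1+\tau)\big)^2}{1+\tau}\geq0,
\]
and $L(\tau)\leq\sqrt{0.8775^2+0.5775^2}\,\sqrt{1+\tau^2}<1.051\sqrt{1+\tau^2}$.
\end{proof}

\section*{Appendix B}

In the notation (\ref{not}), Euler's products for the sine and cosine read
\begin{align}
\frac{F}{X}&=\prod_{n\geq1}\Big(1+\frac{r}{4n^2-1}\Big)=1+\frac r2+\Big(\frac38-\frac{\pi^2}{32}\Big)r^2+\cdots,\label{Fser}\\
\frac{C}{r}&=\prod_{n\geq1}\Big(1-\frac{\xi}{(2n+1)^2}\Big)=\frac{\pi}{4}\prod_{n\geq1}\Big(1+\frac{r}{4n(n+1)}\Big)\notag\\
&=\frac{\pi}{4}\Big[1+\frac r4+\Big(\frac18-\frac{\pi^2}{96}\Big)r^2+\cdots\Big].\label{Cser}
\end{align}
The products show that both power series in $r$ have nonnegative coefficients. Quotients at $X=0$ are understood by continuity.

\medskip
\begin{proof}[Proof of Lemma \ref{L1}]
We split each function into a part of rank two and a small remainder. Put $\zeta=\xi-\frac12$, so that $|\zeta|\leq\frac12$. If $A,B,c\geq0$ and $A\geq Bc^2$, then expanding the product shows that
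\begin{equation}
A-B(c+\zeta)(c+\zeta')\quad\text{has weight}\quad A-B\big(c^2-c-\tfrac14\big).
\label{shift}
\end{equation}

\emph{The sine.} Let $f_n=(-1)^nh^{2n+1}/(2n+1)!$ and $N=2n+1$, for $n\geq0$. Then $\sum f_n=1$, $\sum Nf_n=0$ and $\sum N^2f_n=-h^2$. Hence the symmetric bilinear form on sequences
\[
\Phi(u,v)=\sum f_nu_nv_n-\Big(\sum f_nu_n\Big)\Big(\sum f_nv_n\Big)+\frac{1}{h^2}\Big(\sum Nf_nu_n\Big)\Big(\sum Nf_nv_n\Big)
\]
vanishes whenever $u_n$ is an affine function of $n$.

Write $\xi^n=1-nr+r^2P_n$. Here $P_0=P_1=0$, $P_2=1$, $P_3=\frac52+\zeta$, and $0\leq P_n\leq\binom n2$ by Taylor's formula. We have $X\sum f_n\xi^n=F$ and $\sum Nf_n\xi^n=hC$. Evaluating $\Phi$ on the sequences $\xi^n$ and $\xi'^n$, and putting $D=XC$, we get
\begin{equation}
\sin(hXX')=FF'-DD'+XX'r^2r'^2\,\Phi(P,P').
\label{sinsplit}
\end{equation}
We estimate the weight of $\Phi(P,P')$ term by term.
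\begin{itemize}
\item By (\ref{shift}), $f_2+f_3P_3P_3'$ has weight $f_2-\frac72|f_3|<0.0634$.
\item The sum $\sum_{n\geq4}f_nP_nP_n'$ has weight $\sum_{n\geq4}|f_n|\binom n2^2<0.0062$.
\item By (\ref{Fser}), $\sum f_nP_n=(F/X-1-r/2)/r^2$ is nonnegative and increasing in $r$. It is thus at most its value $h-\frac32$ at $r=1$, and contributes a weight below $0.0051$.
\item In the same way, by (\ref{Cser}), $h^{-1}\sum Nf_nP_n=(C-hr/2)/r^2$ lies in $[0,1-\frac h2]$. It contributes a weight below $0.0461$.
\end{itemize}
The total is below $\frac18$, so the last term of (\ref{sinsplit}) has weight $\frac18\xi r^4$.

The form $FF'-DD'$ is invariant under hyperbolic rotations. Choose $t$ with $\sinh2t=\mu$, and put
\[
\widetilde F=F\cosh t-D\sinh t,\qquad \widetilde D=D\cosh t-F\sinh t .
\]
Then $FF'-DD'=\widetilde F\widetilde F'-\widetilde D\widetilde D'$ has weight
\[
\widetilde F^2+\widetilde D^2=\sqrt{1+\mu^2}\,(F^2+D^2)-2\mu FD .
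\]
Since $F^2+D^2=1-rC^2$, this proves (\ref{w0}).

\emph{The cosine.} Let $c_n=(-1)^{n-1}h^{2n}/(2n)!$ for $n\geq1$. Then $\sum c_n=1$ and $\sum c_n\xi^n=1-C$. The symmetric form
\[
\Psi(u,v)=\Big(\sum c_nu_n\Big)\Big(\sum c_nv_n\Big)-\sum c_nu_nv_n
\]
vanishes whenever $u_n$ is constant.

Write $\xi^n=\xi-\xi rR_n$. Here $R_1=0$, $R_2=1$, $R_3=\frac32+\zeta$ and $0\leq R_n\leq n-1$. Evaluating $\Psi$ on $\xi^n$ and $\xi'^n$ gives
\begin{equation}
\cos(hXX')=\tfrac12\big[C(2-C')+(2-C)C'\big]+\xi\xi'rr'\,\Psi(R,R').
\label{cossplit}
\end{equation}
The terms of $\Psi(R,R')$ are estimated as follows.
\begin{itemize}
\item By (\ref{shift}), $-c_2-c_3R_3R_3'$ has weight $|c_2|-\frac12c_3<0.2433$.
\item The sum $\sum_{n\geq4}c_nR_nR_n'$ has weight $\sum_{n\geq4}|c_n|(n-1)^2<0.0087$.
\item By the first product in (\ref{Cser}),
\[
\Big|\sum c_nR_n\Big|=\frac{1-C/r}{\xi}\leq\sum_{n\geq1}\frac{1}{(2n+1)^{2}}=\frac{\pi^2}{8}-1 .
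\]
This contributes a weight below $0.0547$.
\end{itemize}
The total is below $0.31$. The first term of (\ref{cossplit}) is the scalar product of the vectors
\[
\Big(\frac{C}{\sqrt{2\lambda}},\ \sqrt{\frac{\lambda}{2}}\,(2-C)\Big),\qquad
\Big(\sqrt{\frac{\lambda}{2}}\,(2-C'),\ \frac{C'}{\sqrt{2\lambda}}\Big).
\]
This proves (\ref{w1}).
\end{proof}

\section*{Appendix C}

\begin{proof}[Proof of Lemma \ref{L2}]
Put $p=\pi/4$, $q=r-\varepsilon\geq0$ and $\theta=1-\varepsilon/4$. Note that $\varepsilon\leq\varepsilon_1:=0.0735$. We must show that
\[
\Delta:=p^{-2}\big(w_0+xw_1+\tfrac12x^2-1\big)\leq0 .
\]

\emph{Step 1: reduction to a polynomial.} Define $U,V,W$ by
\[
C^2=p^2r^2U,\qquad XFC=prV,\qquad 8C-2C^2=rW .
\]
We substitute $\mu=4p\varepsilon\theta$, $\lambda=\frac65p\tau$, $x=2p\tau q$ and $\tau^2=\frac53\varepsilon$, and use $\sqrt{1+\mu^2}\leq1+\mu^2/2$. This gives
\begin{align}
\Delta\leq{}&-r^2U\Big(\frac{r+5\varepsilon}{6}+8p^2\theta^2\varepsilon^2r\Big)-8\varepsilon\theta rV-\varepsilon qrW\notag\\
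&+8\varepsilon^2\theta^2+8\varepsilon q+\frac{10}{3}\varepsilon q^2+\frac{\xi r^4}{8p^2}+\frac{0.62}{p}\,\tau q\,\xi^2r^2 .
\label{Delta}
\end{align}

By (\ref{Fser}) and (\ref{Cser}),
\[
F/X\geq1+0.5r+0.066r^2,\qquad C\geq pr\chi,\qquad\text{where }\ \chi=1+0.25r+0.022r^2 .
\]
Hence $U\geq\chi^2$ and $V\geq(1-r)(1+0.75r+0.213r^2+0.027r^3)$. Since $8C-2C^2$ increases for $C\in[0,1]$, we also have $W\geq8p\chi-2p^2r\chi^2$, with $\chi^2\leq1+0.5r+0.118r^2$. Therefore
\begin{align*}
U&\geq U_0:=1+0.5r+0.106r^2,\\
V&\geq V_0:=1-0.25r-0.537r^2-0.186r^3-0.027r^4,\\
W&\geq W_0:=6.283+0.337r-0.479r^2-0.146r^3 .
\end{align*}
The coefficients of $U,V,W$ in (\ref{Delta}) are nonpositive, so we may insert these lower bounds. We further use
\[
8p^2\theta^2\geq4.75,\qquad \frac{1}{8p^2}\leq0.2027,\qquad \frac{0.62}{p}\leq0.79,\qquad
\tau\leq\frac16+\frac32\tau^2=\frac16+\frac52\varepsilon .
\]
Collecting powers of $\varepsilon$, we obtain
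\[
\Delta\leq r\big(G_0r^2+G_1r\varepsilon+G_2\varepsilon^2\big)-\tfrac23\varepsilon^3+\tfrac12\varepsilon^4,
\]
where
\begin{align*}
G_0&=-\tfrac16U_0+0.2027\,\xi r+\tfrac{0.79}{6}\,\xi^2,\\
G_1&=8(1-V_0)/r-\tfrac56U_0-W_0+\tfrac{10}{3}+0.79\,\xi^2\big(\tfrac52r-\tfrac16\big),\\
G_2&=2V_0+W_0-\tfrac{20}{3}-4.75\,r^2U_0-1.975\,\xi^2r .
\end{align*}
Substituting $\xi=1-r$ and rounding every coefficient upwards gives $G_i\leq g_i$, with
\begin{align*}
g_0&=-0.035-0.143r-0.088r^2,\\
g_1&=-1.91+5.79r-2.2r^2+2.34r^3,\\
g_2&=1.62-2.13r-2.35r^2-4.86r^3 .
\end{align*}
Since $\frac12\varepsilon^4\leq\frac23\varepsilon^3$, it remains to show that $Q(\varepsilon):=g_0r^2+g_1r\varepsilon+g_2\varepsilon^2$ is nonpositive for $0<\varepsilon\leq\varepsilon_*:=\min\{r,\varepsilon_1\}$.

\emph{Step 2: reduction to $\varepsilon=\varepsilon_*$.} We have the identity
\[
Q(\varepsilon)=\frac{\varepsilon}{\varepsilon_*}\,Q(\varepsilon_*)+\Big(1-\frac{\varepsilon}{\varepsilon_*}\Big)\big(g_0r^2-g_2\varepsilon\varepsilon_*\big).
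\]
Since $2.13r-1.62\leq r^2$ and $\varepsilon\varepsilon_*<0.0055$,
\[
-g_2\varepsilon\varepsilon_*\leq0.0055\,(3.35r^2+4.86r^3)\leq-g_0r^2 .
\]
So it suffices to prove $Q(\varepsilon_*)\leq0$.

\emph{Step 3: the endpoint.} If $r\leq\varepsilon_1$, then
\[
Q(\varepsilon_*)=r^2(g_0+g_1+g_2)\leq r^2(-0.325+3.517r)<0 .
\]
If $\varepsilon_1\leq r\leq1$, then rounding the coefficients upwards gives
\[
Q(\varepsilon_1)\leq0.0088-0.151r+0.378r^2-0.33r^3+0.084r^4 .
\]
Division of this quartic by $r-0.07$ leaves a negative remainder. Rounding the coefficients of the quotient upwards, we get
\[
Q(\varepsilon_1)\leq(r-0.07)\,\psi(r),\qquad \psi(r)=-0.126+0.356r-0.324r^2+0.084r^3 .
\]
The function $\psi$ is concave on $[0,1]$, with $\psi(0.8)=-0.005552$ and derivative $-0.00112$ at $r=0.8$. It lies below its tangent at this point, so $\psi\leq-0.005552+0.8\cdot0.00112<0$ on $[0,1]$. This proves (\ref{budget}).
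\end{proof}

\end{document}
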